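\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Risk}{\mathrm{Risk}}
\newcommand{\Erf}{\mathrm{Erf}}
\newcommand{\Opt}{\mathrm{Opt}}
\newcommand{\e}{\mathrm{e}}

\title{Change Detection via Jointly Designed Detectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit the problem studied in \textsl{Y.~Cao, V.~Guigues, A.~Juditsky,
A.~Nemirovski, Y.~Xie, ``Change detection via affine and quadratic detectors''}:
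a signal of one of $K$ shapes is to be told from a nuisance, sequentially, on a
time horizon of length $d$. The magnitudes detected in that paper are optimal up
to factors which grow with $\ln(Kd)$. We remove these factors in two situations.
For zero nuisance and Gaussian noise with known covariance, we compute in
polynomial time a procedure which is within any fixed factor $\chi>1$ of the best
sequential procedure. For symmetric nuisance and sub-Gaussian noise with a largest
matrix parameter, jointly optimized affine detectors are optimal within an
absolute constant. In the general setting we reduce two of the three known factors
to their square roots, prove a matching lower bound, and show that no polynomial
time algorithm certifies a constant factor unless $\mathrm{NP}\subset\mathrm{BPP}$.
\end{abstract}

\noindent\textbf{MSC:} Primary 62C20; secondary 62L15, 90C25.\\
\textbf{Keywords:} change-point detection, minimax testing, optimal stopping,
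log-concavity.

\tableofcontents

\section{Introduction}
Two convex hypotheses on a Gaussian mean are optimally separated by an affine
function of the observation, and this function can be found by convex programming.
The theory of detectors \cite{GJN,JN16} builds on this fact. It treats unions of
convex hypotheses by designing a detector for every pair and then assembling the
detectors, and its optimality guarantees deteriorate with the logarithm of the
number of pairs; see also \cite{JNunions}. Cao, Guigues, Juditsky, Nemirovski and
Xie \cite{CGJNX} applied this scheme to change detection, and \cite{GuJN} carried it
over to heavy-tailed noise. To our knowledge, the optimality factors of
\cite{CGJNX} have not been improved since. We ask how much of the logarithmic loss
is unavoidable.

\subsection{Outline}
\paragraph{Illustrating problem.} Consider the introductory example of
\cite{CGJNX}, a linear system
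\[
z_t=\mathsf{A}z_{t-1}+\mathsf{b}u_t,\qquad \omega_t=\mathsf{C}z_t+\xi_t,\qquad
t=1,\dots,d,
\]
with $z_0=0$ and independent standard Gaussian noises $\xi_t$. The input is either
zero, or a signal which starts at some time $k$ with a value $u_k$ called its
magnitude. An array $\rho=\{\rho_{tk}\}$ is \emph{attainable} if some sequential
procedure has false alarm probability at most $\epsilon$ and detects by time $t$,
with probability at least $1-\epsilon$, every signal which starts at time $k$ with
magnitude $\ge\rho_{tk}$.

An oracle who is told $t$ and $k$ needs magnitudes $\rho^*_{tk}$ which are easy to
compute. The main result of \cite{CGJNX}, Proposition 3.4 there, says that
$\chi\rho^*$ is attainable for every $\chi$ larger than
\begin{equation}\label{old}
\chi_{G}=\frac12\left[1+\frac{q(\epsilon/m)}{q(\epsilon)}\right],\qquad
\chi_G^2,\qquad\text{or}\qquad \frac{\ln(m/\epsilon^2)}{q^2(\epsilon)}.
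\end{equation}
Here $m=Kd$, $K$ is the number of signal shapes, and $q(\cdot)$ is the upper normal
quantile. The three factors correspond, respectively, to Gaussian noise whose set
$\U$ of allowed covariances has a largest element (as in the example), to Gaussian
noise with general $\U$, and to sub-Gaussian noise.

The array $\rho^*$ is attainable for some systems, and is out of reach by a factor
of order $\sqrt{\ln m}$ for others. Comparison with the oracle therefore cannot
tell whether a procedure is close to the best one. What one would like is an
efficient algorithm which, given \emph{any attainable} $\rho$, builds a procedure
attaining $\chi\rho$, with $\chi$ close to $1$ whatever $K$, $d$ and the system
are. For the example we obtain such an algorithm for every $\chi>1$.

\paragraph{Paper's scope.} We work in the general setting of
\cite[Section 3]{CGJNX} and prove the following.

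\textbf{I.} \textsl{Oracle factor} (Section \ref{sec:pair}). With no additional
assumptions, the second factor in (\ref{old}) can be replaced with its square root,
and the third with at most its square root. The resulting factors are
asymptotically exact as $m\to\infty$.

\textbf{II.} \textsl{Gaussian case} (Section \ref{sec:G}). This is our main result.
When the nuisance is zero and the covariance is known, any fixed factor $\chi>1$
relative to the best procedure is achieved in polynomial time for fixed $\epsilon$.
A factor $1+O(1/\ln(1/\epsilon))$ is achieved in time polynomial in $1/\epsilon$ as
well. For $\epsilon=0.01$ the latter factor is below $1.21$ for all $K$ and $d$.

\textbf{III.} \textsl{Sub-Gaussian case} (Section \ref{sec:SG}). When the nuisance
is symmetric in the sense of (\ref{assSG}) and $\U$ has a largest element, one
convex program yields affine detectors which are within an absolute constant of the
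best procedure.

\textbf{IV.} \textsl{Limits} (Section \ref{sec:hard}). If either assumption in III
is dropped, achieving any constant factor is NP-hard under randomized reductions,
for both types of noise. Under the Gap Exponential Time Hypothesis, the order
$\sqrt{\ln K}$ obtained in I is the best possible for polynomial time algorithms.

\paragraph{Comments.} Geometric lower bounds on Gaussian detection radii were
recently given in \cite{APV}, and non-asymptotic optimality for a different
criterion, that of Pollak, is studied in \cite{Tajer}. Closest to II are the
iterative methods for computing least favorable distributions \cite{EMW,ABMQST}.
The guarantees of \cite{ABMQST} concern non-sequential tests and finite lists of
distributions. Here the alternatives are high-dimensional convex sets, and the
Bayes rule solves a path-dependent optimal stopping problem.

Both difficulties are resolved by log-concavity. Convexity of acceptance regions of
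non-sequential Bayes tests goes back to Birnbaum \cite{Birnbaum}. Chen and Goldberg
\cite{ChenGoldberg} showed that optimal stopping to fixed accuracy needs only a
bounded depth of nested simulation. We need an approximation of bounded depth which
is also log-concave, and get it from an iteration akin to the multiplicative duals
of Jamshidian and of Chen and Glasserman, see \cite{ChenGlasserman}. Smoothing a
Bayes rule by a random perturbation of the prior is an idea of Hannan
\cite{Hannan}. Result III relies on the sub-Gaussian comparison theorem
\cite{Talagrand,Liu,vH,ST}, and IV adapts the reductions used for the clique
problem \cite{FGLSS,BS,Zuckerman}.

The results in II are complexity statements. The polynomials involved have high
degree, and we do not claim that these algorithms are practical.

\subsection{Terminology and notation}
1. $\|\cdot\|$ is the Euclidean norm, $e_k$ are the basic orths,
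$s_+=\max[s,0]$, and $\succeq$ is the semidefinite order.

2. $\Erf(s)=\bP\{\N(0,1)>s\}$, and $q(\cdot)$ is the inverse of $\Erf$, denoted
ErfInv in \cite{CGJNX}.

3. A random vector $\xi$ is \emph{sub-Gaussian with parameter $\Theta$} if
$\bE\e^{h^T\xi}\le\e^{h^T\Theta h/2}$ for all $h$.

4. Log-concave functions may take the value $0$. By Pr\'ekopa's theorem
\cite{Prekopa}, the integral of a log-concave function over some of its variables
is log-concave in the remaining ones.

5. In the positive results we count operations of real arithmetic (elementary
functions included) and draws of uniform and normal variables. As in \cite{CGJNX},
convex programs over sets readily given by the data are regarded as efficiently and
exactly solvable. The negative results refer to the usual bit model.

The proofs are collected in the appendix.

\section{Change detection and its benchmarks: preliminaries}
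\subsection{Setup}
At time $t=1,\dots,d$ we have observed
\[
y^t=S_t(\bar Ax+\xi)=\bar A_tx+\xi^t .
\]
The matrices $S_t$ have full row rank, $S_d=I_\nu$, and their row spaces grow with
$t$. We are given a convex compact set $\U$ of positive definite matrices. The
\emph{admissible} noises are $\xi\sim\N(0,\Theta)$, $\Theta\in\U$, in the
\emph{Gaussian case}, and all sub-Gaussian vectors with parameter in $\U$ in the
\emph{sub-Gaussian case}.

The input $x$ lies in a convex compact set $X$. The nuisance set $N$ and the sets
$V_1,\dots,V_K$ are convex compact subsets of $X$ containing $0$. The sets
$W_1,\dots,W_K$ are closed and convex, $0\notin W_k$, and $cW_k\subset W_k$ for
$c\ge1$. Signals of shape $k$ and magnitude $\ge\rho$ form the set
\[
X_k^\rho=(V_k+\rho W_k)\cap X,\qquad X_k^\infty=\emptyset,
\]
which shrinks as $\rho$ grows. Throughout, $m=Kd$ and $\epsilon\in(0,1/2)$.

A \emph{procedure} is a possibly randomized stopping time $\tau\in\{1,\dots,d+1\}$
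for these observations, where $\tau=d+1$ means that no alarm is raised. For an
array $\rho$ with entries $\rho_{tk}\in(0,\infty]$, let $\Risk(\tau|\rho)$ be the
smallest $\alpha\ge0$ such that, for every admissible noise,
\[
\bP\{\tau\le d\}\le\alpha\ \ \forall x\in N,\qquad
\bP\{\tau>t\}\le\alpha\ \ \forall(t,k,\ x\in X_k^{\rho_{tk}}).
\]
The array is \emph{attainable} if $\Risk(\tau|\rho)\le\epsilon$ for some $\tau$,
with no restriction on the form or complexity of $\tau$.

\subsection{Two benchmarks}
Let
\begin{equation}\label{Delta}
\Delta_{tk}(s)=\min\left\{\|(S_t\Theta S_t^T)^{-1/2}\bar A_t(x-v)\|:\
x\in X_k^s,\ v\in N,\ \Theta\in\U\right\},
\end{equation}
with $\min\emptyset=\infty$. By the Neyman--Pearson lemma, an attainable array
satisfies
\begin{equation}\label{pair}
\Delta_{tk}(\rho_{tk})\ge2q(\epsilon)\quad\forall t,k.
\end{equation}
The first benchmark is the oracle array of \cite{CGJNX}: $\rho^*_{tk}$ solves
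$\Delta_{tk}(s)=2q(\epsilon)$, and is $\infty$ if there is no solution. The second
benchmark is attainability itself.

\begin{quote}
A randomized algorithm is a \emph{$\chi$-optimal design} if, given the data,
$\epsilon$, an array $\rho$ and $\beta\in(0,1)$, with probability at least
$1-\beta$ it either correctly declares $\rho$ unattainable, or returns a procedure
$\tau$ with $\Risk(\tau|\chi\rho)\le\epsilon$. The design is \emph{efficient} if
both the algorithm and the returned procedure run in time polynomial in the sizes
of the data and in $\ln(1/\beta)$.
\end{quote}
On an attainable array such an algorithm must return a procedure. Combined with
bisection, it locates the smallest attainable multiple of a given array, up to a
factor arbitrarily close to $\chi$.

\subsection{Normal form}\label{sec:normal}
Suppose that $\U$ has a $\succeq$-largest element $\bar\Theta$. Multiply $y^d$ by
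$\bar\Theta^{-1/2}$ and pass to an orthonormal basis adapted to the nested row
spaces of the matrices $S_t\bar\Theta^{1/2}$. The observation becomes
$y=Ax+\xi\in\bR^\nu$ with $\bar\Theta=I$. At time $t$ we know $P_ty$, where $P_t$
is the orthoprojector onto the span $E_t$ of the first
$\operatorname{rank}S_t$ orths. Given $\rho$, for $j=(t,k)$ we put
\[
t(j)=t,\qquad C_j=P_tAX_k^{\rho_{tk}}\subset E_t,
\]
and discard the indices with empty $C_j$. There remain at most $m$ convex compact
sets.

\section{Pairwise design: the sharp oracle factor}\label{sec:pair}
Let $\chi_G$ be as in (\ref{old}), and set
\[
\chi_{SG}=\frac{\sqrt{2\ln(1/\epsilon)}+\sqrt{2\ln(m/\epsilon)}}{2q(\epsilon)},
\qquad
\underline\chi=\frac{q(2\epsilon)+\sqrt{q^2(2\epsilon)+2\ln(m/8)}}{2q(\epsilon)} .
\]

\begin{proposition}\label{prop:pair}
{\rm(i)} Let $\rho$ satisfy {\rm(\ref{pair})}, e.g., $\rho=\rho^*$. Let
$\chi=\chi_G$ in the Gaussian case and $\chi=\chi_{SG}$ in the sub-Gaussian case.
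Then $\chi\rho$ is attained by affine detectors found from the convex programs
{\rm(\ref{Delta})}. In particular, there is an efficient $\chi$-optimal design.

{\rm(ii)} Let $\epsilon<1/4$, $Kd>8$ and $0<\chi<\underline\chi$. There is an
instance with these $K$ and $d$, with $N=\{0\}$ and $\U=\{I\}$, in which
$\chi\rho^*$ is unattainable in both cases.
\end{proposition}

\paragraph{Discussion.} By concavity of the square root,
$\chi_{SG}^2\le\ln(m/\epsilon^2)/q^2(\epsilon)$. For $K=d=16$ and $\epsilon=0.01$,
the last two factors in (\ref{old}) thus drop from about $1.82$ and $2.73$ to about
$1.35$ and $1.62$. Further, $\chi_G\le\chi_{SG}$, and
$\sqrt{2\ln(1/\epsilon)}-q(2\epsilon)$ is bounded on $(0,1/4]$, so the numerators
of $\chi_{SG}$ and $\underline\chi$ differ by at most an absolute constant. Hence
$\chi_{SG}/\underline\chi\to1$ as $m\to\infty$, uniformly in $\epsilon<1/4$. To go
further, we must use the second benchmark.

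\section{Joint design, Gaussian case}\label{sec:G}
\subsection{Setup}
In this section the noise is Gaussian, $N=\{0\}$, and $\U$ is a singleton. The sets
$X,V_k,W_k$ and the matrices $\bar A,S_t$ are arbitrary. We use the normal form,
write $\bP_\mu$ for probability when $y\sim\N(\mu,I)$, and write $\bE_t$ for
integration of the coordinates not observed by time $t$ against the standard normal
law. Thus $\Risk(\tau|\rho)$ is the supremum of $\bP_0\{\tau\le d\}$ and of all
$\bP_\mu\{\tau>t(j)\}$ with $\mu\in C_j$.

\subsection{Construction}
\subsubsection{Outline}
We maintain a price $\lambda$ of a false alarm and a list $\pi$ of weighted
signals, and use a nearly Bayes rule for $(\lambda,\pi)$. Its miss probability is
log-concave in the signal, so a poorly detected signal can be found efficiently if
there is one. We then add this signal to the list. If false alarms are too
frequent, we raise $\lambda$. Either the process stops at a good rule, or the Bayes
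cost grows so fast that $\rho$ cannot be attainable.

\subsubsection{Implementation: preliminaries}
\paragraph{Building block: a log-concave value function.} A \emph{prior} $\pi$ is a
finite list of triples $(t,\mu,w)$ with $\mu\in E_t$ and $w>0$. Let $|\pi|$ be the
sum of its weights $w$, and let $L_t(y)$ be the sum of $w\e^{\mu^Ty-\|\mu\|^2/2}$
over the triples with first entry $t$. For $\lambda>0$, the \emph{cost} of $\tau$
is
\[
\lambda\bP_0\{\tau\le d\}+\sum_{(t,\mu,w)\in\pi}w\,\bP_\mu\{\tau>t\}
=\bE\Big[\lambda\one_{\tau\le d}+\sum_{t<\tau}L_t\Big],
\]
where $\bE$ refers to $\bP_0$. By backward induction, the minimal cost is
$F(\lambda,\pi)=\lambda-\bE U_1$, where
\begin{equation}\label{DP}
U_{d+1}=\lambda,\qquad U_t=(\bE_tU_{t+1}-L_t)_+
=\max_{\sigma\ge t}\bE_t\Big[\lambda\one_{\sigma>d}-\sum_{t\le s<\sigma}L_s\Big],
\end{equation}
the maximum being over stopping times. It is optimal to stop when $U_t$ first
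vanishes.

Recursion (\ref{DP}) has depth $d$, which is too much for simulation. Put
$a(L,g)=(1-L/g)_+$ for $g>0$, and $a(L,0)=0$. Starting with $g_t^0\equiv\lambda$,
define for $i=1,2,\dots$
\begin{equation}\label{iter}
U_t^i=\lambda\,\bE_t\prod_{s=t}^da(L_s,g_s^{i-1}),\qquad U_{d+1}^i=\lambda,\qquad
g_t^i=\bE_tU_{t+1}^i .
\end{equation}

\begin{lemma}\label{lem:value} For every prior $\pi$ and every $B\ge1$:

{\rm(i)} $U_t^B$ is a log-concave function of $(\lambda,y)$;

{\rm(ii)} $U_t\le U_t^B\le U_t+2\lambda B^{-1/3}$;

{\rm(iii)} when $B$ is fixed, $U_t^B(\lambda,y)$ can be estimated from $P_ty$ with
mean absolute error at most $\delta$, in time polynomial in $d$, $\nu$,
$\lambda/\delta$ and the length of $\pi$.
\end{lemma}
The point of (ii) is that the bound depends neither on $d$ nor on $\pi$.

\paragraph{The trial rule.} Fix $\eta>0$ with $\epsilon+8\eta\le1/2$, and set
\begin{equation}\label{param}
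r=\sqrt{8\ln(m/\eta)},\qquad R=2\sqrt{\nu/\eta},\qquad
w=\tfrac12\eta^3\e^{-r^2},\qquad B=\lceil(16/\eta^3)^3\rceil .
\end{equation}
When $d=1$ we take $B=1$ instead, since then $U_1^1=U_1$. For
$0\le\lambda\le1/\eta$, the rule $\tau=\tau(\lambda,\pi)$ draws, independently, $z$
uniform on $[1,2]$ and $\vartheta$ uniform on $[\eta^2/2,\eta^2]$, and stops at the
first $t$ with
\[
U_t^B(\lambda+z,y)\le\vartheta .
\]
The event $\{\tau>t\}$ is a convex set of triples $(y,z,\ln\vartheta)$, and $z$ and
$\ln\vartheta$ have log-concave densities. By Pr\'ekopa's theorem,
\begin{equation}\label{logc}
p_t(\mu):=\bP_\mu\{\tau>t\}\ \text{ is log-concave in }\mu\in E_t .
\end{equation}
To run the rule, we replace $U_t^B$ with its estimate from Lemma
\ref{lem:value}(iii). This changes $\tau$ only if $\vartheta$ falls between the two
for some $t$. For every $y$, the probability of that is at most $2d\delta/\eta^2$.

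\begin{lemma}\label{lem:sep}
Let $\bP_0\{\tau\le d\}\le\epsilon+5\eta$ and $t=t(j)$. When $B$ is fixed, one can
find with probability at least $1-\beta$, in time polynomial in the sizes of the
data and of $\pi$, in $1/\eta$ and in $\ln(1/\beta)$, either

{\rm(a)} a point $\mu\in C_j$ with $\|\mu\|\le r$ and $p_t(\mu)\ge\epsilon+3\eta$,
or

{\rm(b)} a vector $h_j\in E_t$ with $\|h_j\|\le1$ such that $h_j^T\mu\ge r$ on the
set
\[
D_j=\{\mu\in C_j:\ \|\mu\|\le R,\ p_t(\mu)\ge\epsilon+7\eta\}.
\]
\end{lemma}

\subsubsection{Implementation: construction}\label{sec:alg}
Start with $\lambda=0$ and empty $\pi$. Below, $\tau$ is the current trial rule.

1. If $\lambda+|\pi|\ge1/\eta$, declare $\rho$ unattainable and stop.

2. Estimate $\bP_0\{\tau\le d\}$ within $\eta$. If the estimate is at least
$\epsilon+4\eta$, add $\eta$ to $\lambda$ and go to 1.

3. Apply Lemma \ref{lem:sep} to every $j$. If some $j$ yields a point $\mu$, append
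one such triple $(t(j),\mu,w)$ to $\pi$ and go to 1.

4. Otherwise return the procedure $\bar\tau$ which stops at the first $t$ such that
$\tau=t$, or $\|P_ty\|>R/2$, or $h_j^Ty>r/2$ for some $j$ with $t(j)=t$. It is run
with $\delta=\eta^3/(2d)$.

\subsection{Characterizing performance}
\begin{proposition}\label{prop:G}
Let the noise be Gaussian with known covariance, and let $N=\{0\}$.

{\rm(i)} With probability at least $1-\beta$, the algorithm of Section
\ref{sec:alg} either correctly declares $\rho$ unattainable, or returns a procedure
whose risk on the same array $\rho$ is at most $\epsilon+8\eta$. The algorithm and
the procedure run in polynomial time for every fixed $\eta$. When $d=1$, the time
is polynomial in $1/\eta$ as well.

{\rm(ii)} For every fixed $\epsilon\in(0,1/2)$ and every fixed $\chi>1$ there is an
efficient $\chi$-optimal design.

{\rm(iii)} For $\epsilon\le1/5$ there is an efficient $\chi$-optimal design with
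\[
\chi=\frac{2q^2(\epsilon)+1}{2q^2(\epsilon)-1},
\]
whose running times are polynomial in $1/\epsilon$ as well.
\end{proposition}

\begin{remark}
The proposition also covers the example treated by quadratic detectors in
\cite[Section 4.4.3]{CGJNX}, for which no general optimality bound is given there.
In that example the magnitude is $\|x_k\|$, where $x_k$ is a block of fixed
dimension. Choose a finite set of unit vectors $e$ with
$\max_ee^Tu\ge\|u\|/\chi$ for all $u$, and replace shape $k$ with the convex shapes
$e^Tx_k\ge1$. New signals of magnitude $\ge\rho$ are old signals of magnitude
$\ge\rho$, and old signals of magnitude $\ge\chi^2\rho$ are new signals of
magnitude $\ge\chi\rho$. Thus (ii) gives a $\chi^2$-optimal design.
\end{remark}

\section{Joint design, sub-Gaussian case}\label{sec:SG}
\subsection{Setup}
We now consider sub-Gaussian noise and assume that
\begin{equation}\label{assSG}
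-N\subset V_k\ \text{ for all }k,\qquad
\U\ \text{ has a $\succeq$-largest element.}
\end{equation}
The first condition holds when $N=\{0\}$. It also holds in the basic model $V_k=N$
of \cite{CGJNX} whenever $N=-N$. We use the normal form and the following theorem,
deduced by van Handel \cite{vH} from the work of Liu \cite{Liu}. It strengthens a
theorem of Talagrand \cite{Talagrand}, and we quote it in the form given in
\cite{ST}.

\begin{quote}
\textsl{There is an absolute constant $\varkappa\ge1$ such that
$\bE f(\xi/\varkappa)\le\bE f(G)$ for every convex $f:\bR^\nu\to\bR$ and every
sub-Gaussian $\xi$ with parameter $I$. Here $G\sim\N(0,I_\nu)$.}
\end{quote}

\subsection{Construction}
Let $H_j=\{h\in E_{t(j)}:h^T\mu\ge1\ \forall\mu\in C_j\}$, and consider the convex
program
\begin{equation}\label{prog}
\min\Big\{\Psi(h):=\bE\big(\max_jh_j^TG-1\big)_+\ :\ h_j\in H_j,\ \|h_j\|\le4\ \
\forall j\Big\}.
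\end{equation}

1. If the program is infeasible, declare $\rho$ unattainable.

2. Otherwise solve it within $\epsilon/3$ by stochastic approximation \cite{NJLS},
and estimate $\Psi$ at the solution $h$ within $\epsilon/3$. If the estimate
exceeds $8\epsilon/3$, declare $\rho$ unattainable.

3. Otherwise return the procedure which stops at the first $t$ such that
\[
h_j^Ty\ge\max_{v\in N}h_j^TAv+4\varkappa\quad\text{for some $j$ with }t(j)=t .
\]

\subsection{Characterizing performance}
\begin{proposition}\label{prop:SG}
In the sub-Gaussian case, under {\rm(\ref{assSG})} and for $\epsilon\le1/4$, this
construction is an efficient $8\varkappa$-optimal design. Its running time is
polynomial in $1/\epsilon$ as well.
\end{proposition}
As in \cite{CGJNX}, the procedure uses one affine detector for each pair $(t,k)$.
The gain comes from choosing and calibrating the detectors together.

\section{Limits of efficient design}\label{sec:hard}
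The natural conjecture at this point is that a constant factor can be achieved
efficiently in the whole setting of \cite{CGJNX}. Under a standard complexity
assumption this is false. Consider three classes of instances with $d=1$,
$\bar A=I$, and all sets given as linear images of rational polyhedra:
\begin{itemize}
\item[(a)] $\U=\{I\}$, $N$ is a symmetric box, and $V_k=\{0\}$;
\item[(b)] $\U=\{I\}$ and $V_k=N$;
\item[(c)] $N=V_k=\{0\}$, and $\U$ consists of diagonal matrices.
\end{itemize}
Each class satisfies one of the two conditions in (\ref{assSG}). The randomized
\emph{Gap Exponential Time Hypothesis} \cite{Dinur,MR} states that for some $s<1$
and $\delta_0>0$, no randomized algorithm running in time $2^{\delta_0n}$
distinguishes satisfiable 3-CNF formulas with $n$ variables and $O(n)$ clauses from
those in which at most a fraction $s$ of the clauses can be satisfied.

\begin{proposition}\label{prop:hard}
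Fix $\epsilon\in(0,1/4]$. The following holds in both the Gaussian and the
sub-Gaussian case.

{\rm(i)} If for some constant $\chi$ one of the classes {\rm(a)}, {\rm(b)},
{\rm(c)} admits an efficient $\chi$-optimal design, then
$\mathrm{NP}\subset\mathrm{BPP}$.

{\rm(ii)} Under the randomized Gap Exponential Time Hypothesis, class {\rm(a)}
admits no efficient $\chi(K)$-optimal design with $\chi(K)=o(\sqrt{\ln K})$.
\end{proposition}

\paragraph{Discussion.} For $d=1$ and fixed $\epsilon$, Proposition
\ref{prop:pair}(i) gives the factor $O(\sqrt{\ln K})$, so (ii) is tight. A design
certifies the magnitudes which its procedure detects, as the constructions of
\cite{CGJNX} do. Proposition \ref{prop:hard} does not exclude fast procedures whose
good performance cannot be certified.

Three questions remain open. The first is whether the time in Proposition
\ref{prop:G}(ii) can be made polynomial in $1/(\chi-1)$ for all $d$. The second is
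whether the constant in Proposition \ref{prop:SG} can be brought close to $1$. The
third is whether (\ref{assSG}) alone allows for a constant factor in the Gaussian
case, where more arrays are attainable.

\appendix
\section{Proofs}

\subsection{Proof of Proposition \ref{prop:pair}}
\paragraph{1$^0$.} Let us prove (i). Pairs $(t,k)$ with empty $X_k^{\rho_{tk}}$ need
no detector. For any other pair, let $\zeta=\bar A_t(x-v)$ and
$\Sigma=S_t\Theta S_t^T$ correspond to a minimizer in (\ref{Delta}) with
$s=\rho_{tk}$, and put $h=h_{tk}=\Sigma^{-1}\zeta/\Delta_{tk}(\rho_{tk})$. The first
order optimality conditions for the convex function $\zeta^T\Sigma^{-1}\zeta$,
together with (\ref{pair}), give
\[
h^T\bar A_t(x-v)\ge2q(\epsilon)\ \ \forall(x\in X_k^{\rho_{tk}},\,v\in N),\qquad
h^TS_t\Theta S_t^Th\le1\ \ \forall\Theta\in\U .
\]
The sets $X$, $V_k$, $N$ are convex and contain $0$, and $\chi\ge1$. Hence
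$x\in X_k^{\chi\rho_{tk}}$ and $v\in N$ imply $x/\chi\in X_k^{\rho_{tk}}$ and
$v/\chi\in N$, so that
\[
h^T\bar A_t(x-v)\ge2\chi q(\epsilon)=\alpha+\alpha'.
\]
Here $(\alpha,\alpha')$ is $(q(\epsilon/m),q(\epsilon))$ in the Gaussian case and
$(\sqrt{2\ln(m/\epsilon)},\sqrt{2\ln(1/\epsilon)})$ in the sub-Gaussian case. Stop
at time $t$ when $h_{tk}^Ty^t>\max_{v\in N}h_{tk}^T\bar A_tv+\alpha$ for some $k$.
A false alarm requires one of at most $m$ events $h_{tk}^T\xi^t>\alpha$, each of
probability at most $\epsilon/m$. A miss requires $h_{tk}^T\xi^t\le-\alpha'$, which
has probability at most $\epsilon$. The design consists in checking (\ref{pair})
and, if it holds, returning this procedure.

\paragraph{2$^0$.} The next lemma is a standard truncated second moment bound, cf.\
\cite{IS}.
\begin{lemma}\label{lem:lb}
Let $\epsilon\le1/4$, $M>8$ and $b\ge0$. Suppose that a test on
$y\sim\N(\mu,I_M)$ rejects with probability at most $\epsilon$ when $\mu=0$, and
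accepts with probability at most $\epsilon$ when $\mu=be_j$, $j\le M$. Then
$b\ge z+\sqrt{z^2+2\ln(M/8)}$, where $z=q(2\epsilon)$.
\end{lemma}
\begin{proof}
Let $\psi(y)$ be the probability of acceptance, and let
$L=M^{-1}\sum_j\e^{by_j-b^2/2}\one_{y_j\le b-z}$. When $\mu=0$, we have
$\bE L=2\epsilon$ and $\operatorname{Var}L\le2\epsilon M^{-1}\e^{b^2/2-bz}$. By the
Cauchy inequality,
\[
\epsilon\ge\bE[L\psi]=2\epsilon\,\bE\psi-\bE[(L-2\epsilon)(1-\psi)]
\ge2\epsilon(1-\epsilon)-\sqrt{\epsilon\operatorname{Var}L}.
\]
Thus $\operatorname{Var}L\ge\epsilon/4$, whence $b^2/2-bz\ge\ln(M/8)>0$.
\end{proof}

\paragraph{3$^0$.} Let us prove (ii). Take $X=[-1,1]^K$, $N=V_k=\{0\}$ and
$W_k=\{ce_k:c\ge1\}$. At time $t$ let the new observation be
$\theta^tx+\xi_t\in\bR^K$, where the whole noise is standard Gaussian. For large
$\theta$ we have $\rho^*_{tk}=2q(\epsilon)(\sum_{s\le t}\theta^{2s})^{-1/2}$ and
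$\chi\rho^*_{tk}e_k\in X$. Under this signal, the mean of $y^t$ tends to
$be_{(t,k)}$ as $\theta\to\infty$, where $b=2\chi q(\epsilon)$.

Since $\chi<\underline\chi$, there is $\epsilon'\in(\epsilon,1/4]$ such that $b$
violates the conclusion of Lemma \ref{lem:lb} with $M=m$ and with $\epsilon'$ in
the role of $\epsilon$. Choose $\theta$ so that, for all $t,k$, the law of $y^t$ is
within $\epsilon'-\epsilon$ of its limit in total variation. If
$\Risk(\tau|\chi\rho^*)\le\epsilon$, then the test which rejects when $\tau\le d$
satisfies the premise of the lemma with $\epsilon'$. This is a contradiction.
Gaussian noise is admissible in both cases, so (ii) follows. \hfill$\Box$

\subsection{Proof of Lemma \ref{lem:value}}
\paragraph{1$^0$.} The function $g_t^0=\lambda$ is log-concave. Suppose that all
$g_s^{i-1}$ are log-concave. On the convex set $\{g_s^{i-1}>0\}$, the ratio
$L_s/g_s^{i-1}$ is a sum of log-convex functions and thus is convex. Therefore
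$a(L_s,g_s^{i-1})$ is log-concave. By (\ref{iter}) and Pr\'ekopa's theorem, so are
$U_t^i$ and $g_t^i$. This proves (i).

\paragraph{2$^0$.} With $g_t=\bE_tU_{t+1}$ we have $U_t=a(L_t,g_t)g_t$, while
$U_t^i=a(L_t,g_t^{i-1})g_t^i$. Since $a$ is nondecreasing in $g$, induction in $i$
and backward induction in $t$ give
\[
g_t\le g_t^{i}\le g_t^{i-1}\le\lambda,\qquad U_t\le U_t^{i+1}\le U_t^i .
\]
Fix $t$ and $\theta>0$. Let $\sigma_i$ be the first $s\in\{t,\dots,d\}$ with
$U_s^i\le\theta$, and let $\sigma_i=d+1$ if there is none. Then
$\sigma_i\le\sigma_1$. For $t\le s<\sigma_i$ we have $g_s^{i-1}\ge g_s^i>\theta$ and
$U_s^i=\bE_sU_{s+1}^i-L_sg_s^i/g_s^{i-1}$. By optional stopping,
\begin{equation}\label{os}
U_t^i=\bE_t\Big[U^i_{\sigma_i}-\sum_{t\le s<\sigma_i}L_sg_s^i/g_s^{i-1}\Big].
\end{equation}
For $i=1$ this yields $\bE_t\sum_{t\le s<\sigma_1}L_s\le\lambda^2/\theta$. Next,
$U^i_{\sigma_i}\le\theta+\lambda\one_{\sigma_i>d}$. Comparing (\ref{os}) with
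(\ref{DP}) for $\sigma=\sigma_i$, we get
\[
U_t^i-U_t\le\theta+\theta^{-1}\bE_t\sum_{t\le s<\sigma_1}L_s(g_s^{i-1}-g_s^i).
\]
Summing over $i\le B$, we obtain $B(U_t^B-U_t)\le B\theta+\lambda^3/\theta^2$. The
choice $\theta=\lambda B^{-1/3}$ proves (ii).

\paragraph{3$^0$.} Observe that for all $g,\hat g\ge0$,
\begin{equation}\label{lip}
g\,|a(L,\hat g)-a(L,g)|\le|\hat g-g| .
\end{equation}
This is clear if $g\hat g=0$. Otherwise it follows from the inequality
$\min[1,L/u]-\min[1,L/v]\le1-u/v$, valid for $0<u\le v$.

Put $\hat g^0_t=\lambda$. To estimate $g_t^i$, draw $M$ independent continuations
of $P_ty$. Along each of them compute recursively, with fresh random numbers, the
estimates $\hat g_s^{i-1}$, $s>t$. Let $\hat g_t^i$ be the average of the $M$
products $\lambda\prod_{s>t}\hat a_s$, where $\hat a_s=a(L_s,\hat g_s^{i-1})$. To
estimate $U_t^i$, include $s=t$ in the products.

Let $\delta_i$ be the supremum over $t$ and $y$ of the mean absolute errors of both
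estimates, and let $a_s=a(L_s,g_s^{i-1})$. We have
\[
\Big|\prod_s\hat a_s-\prod_sa_s\Big|\le\sum_s|\hat a_s-a_s|\prod_{s'>s}a_{s'},
\qquad \lambda\,\bE_s\prod_{s'>s}a_{s'}=g_s^i\le g_s^{i-1}.
\]
Since $\hat a_s$ depends only on $P_sy$ and on fresh random numbers, (\ref{lip})
bounds the bias by $d\delta_{i-1}$. Thus
$\delta_i\le d\delta_{i-1}+\lambda/\sqrt M$ and $\delta_0=0$, so that
$\delta_B\le Bd^B\lambda/\sqrt M$. The computation takes $O(B(Md)^B)$ simulations
and evaluations of the functions $L_s$. This proves (iii). \hfill$\Box$

\subsection{Proof of Lemma \ref{lem:sep}}
\paragraph{1$^0$.} Write $p=p_t$. We have
$\nabla p(\mu)=\bE[P_t\xi\,\one_{\tau>t}]$, where $\tau$ is applied to $\mu+\xi$. In
particular, $\|\nabla p\|\le1$. Using the estimated version of $\tau$ changes $p$,
and changes $\nabla p$ in norm, by at most $2d\delta/\eta^2$. Hence medians of
sample means give $p$ and $\nabla p$ to any inverse polynomial accuracy in
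polynomial time, with logarithmic dependence on the failure probability. We assume
below that all estimates have the stated accuracy. Note that
$p(0)\ge1-\epsilon-5\eta\ge\epsilon+7\eta$.

\paragraph{2$^0$.} We build convex compact sets
$Q_0\supset Q_1\supset\dots\supset D_j$, starting with
$Q_0=\{\mu\in C_j:\|\mu\|\le R\}$. If $Q_i$ is empty, return $h_j=0$. Otherwise let
$\mu_i$ be the point of least norm in $Q_i$. If $\|\mu_i\|>r$, return
$h_j=\mu_i/\|\mu_i\|$. In both cases (b) holds.

If $\|\mu_i\|\le r$, estimate $p$ within $\eta/2$ on a grid of mesh at most $\eta$
running along the segment from $\mu_i$ to $0$, endpoints included. Let $\mu'$ be
the first grid point at which the estimate is at least $\epsilon+4\eta$. Such a
point exists by the bound on $p(0)$. If $\mu'=\mu_i$, return this point, which
satisfies (a).

Otherwise $\eta\le p(\mu')\le\epsilon+6\eta$. Put $g=\nabla p(\mu')$. By
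(\ref{logc}), every $\mu\in D_j\cup\{0\}$ satisfies
\[
g^T(\mu-\mu')\ge p(\mu')\ln\frac{p(\mu)}{p(\mu')}
\ge p(\mu')\ln\Big(1+\frac{\eta}{p(\mu')}\Big)\ge\frac\eta2 .
\]
Taking $\mu=0$ shows that $g^T\mu'<0$. Since $\mu'$ lies between $0$ and $\mu_i$,
we get $g^T\mu_i\le g^T\mu'$. Therefore $g^T(\mu-\mu_i)\ge\eta/2$ on $D_j$. Compute
$\hat g$ with $\|\hat g-g\|\le\eta/(8R)$, and set
\[
Q_{i+1}=\{\mu\in Q_i:\ \hat g^T(\mu-\mu_i)\ge\eta/4\}.
\]
This set contains $D_j$, because $\|\mu-\mu_i\|\le2R$ on $D_j$.

\paragraph{3$^0$.} Since $\|\hat g\|\le2$, we have $\|\mu_{i+1}-\mu_i\|\ge\eta/8$.
Since $\mu_{i+1}\in Q_i$, we have $\mu_i^T(\mu_{i+1}-\mu_i)\ge0$. Thus
$\|\mu_{i+1}\|^2\ge\|\mu_i\|^2+\eta^2/64$, and the process ends in at most
$64r^2/\eta^2+2$ steps. \hfill$\Box$

\subsection{Proof of Proposition \ref{prop:G}}
\subsubsection{Preliminaries}
Our potential is $\Phi(\lambda,\pi)=\int_1^2F(\lambda+z,\pi)\,dz$, defined for
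$\lambda>-1$.

\begin{lemma}\label{lem:pot}
Let $0\le\lambda\le1/\eta$ and $\tau=\tau(\lambda,\pi)$. Let $\pi'$ be obtained from
$\pi$ by appending $(t,\mu,w)$, where $\|\mu\|\le r$ and $w$ is given by
{\rm(\ref{param})}. Then
\begin{align}
\Phi(\lambda+\eta,\pi)-\Phi(\lambda,\pi)&\ge\eta\,(\bP_0\{\tau\le d\}-2\eta),
\label{potA}\\
\Phi(\lambda,\pi')-\Phi(\lambda,\pi)&\ge w\,(\bP_\mu\{\tau>t\}-2\eta).\label{potB}
\end{align}
\end{lemma}
\begin{proof}
Condition on $z$ and $\vartheta$, and let all value functions refer to the price
$\ell=\lambda+z\le2/\eta$. By Lemma \ref{lem:value}(ii) and the choice of $B$, we
have $0\le U_s^B-U_s\le\eta^2/4$. Hence
\begin{equation}\label{sand}
U_s>\eta^2/4\ \text{ for }s<\tau,\qquad U_\tau\le\eta^2\ \text{ if }\tau\le d .
\end{equation}

\textbf{1$^0$.} For $s<\tau$ we thus have $U_s=\bE_sU_{s+1}-L_s$, so that
$\bE U_1=\bE[U_\tau-\sum_{s<\tau}L_s]$. By (\ref{sand}), the cost of $\tau$ at the
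price $\ell$ is at most $F(\ell,\pi)+\eta^2$. Using the same $\tau$ at the price
$\ell-\eta$ and averaging over $z,\vartheta$, we get
\[
\Phi(\lambda,\pi)-\Phi(\lambda-\eta,\pi)\ge\eta\bP_0\{\tau\le d\}-\eta^2 .
\]
The function $F(\cdot,\pi)$ is nondecreasing and $1$-Lipschitz. Therefore
$\partial_\lambda\Phi=F(\lambda+2,\pi)-F(\lambda+1,\pi)$ is $1$-Lipschitz, and the
second difference of $\Phi$ with step $\eta$ is at least $-\eta^2$. This gives
(\ref{potA}).

\textbf{2$^0$.} Let $U'_s$ be the value functions for $(\ell,\pi')$, and let $\tau'$
be the optimal rule, which stops when $U_s'$ first vanishes. Then
\[
F(\ell,\pi')\ge F(\ell,\pi)+w\,\bP_\mu\{\tau'>t\}.
\]
Put $Z_s=\bE_s\e^{\mu^Ty-\|\mu\|^2/2}$. By (\ref{DP}), $U'_s\ge U_s-wZ_s$ for
$s\le t$. In view of (\ref{sand}), $\tau>t$ implies $\tau'>t$ unless
$\max_{s\le t}Z_s>\eta^2/(4w)$. Under $\bP_\mu$ the process $Z_s$ is a submartingale,
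and the mean of $Z_t$ is $\e^{\|\mu\|^2}$. By Doob's inequality, the exceptional
event has probability at most $4w\e^{r^2}/\eta^2=2\eta$. Averaging over
$z,\vartheta$ gives (\ref{potB}).
\end{proof}

\subsubsection{Proof of Proposition \ref{prop:G}.i}
\paragraph{1$^0$.} Every return to step 1 increases $\lambda+|\pi|$ by at least
$w=\frac12\eta^3(\eta/m)^8$. The number of iterations and the length of $\pi$ are
therefore polynomial in $m/\eta$. The claims on running time follow from Lemmas
\ref{lem:value} and \ref{lem:sep}, because $B$ depends only on $\eta$, and $B=1$
when $d=1$. Splitting $\beta$ between the estimates, we may assume that all of them
are accurate. In particular, step 3 is reached only when
$\bP_0\{\tau\le d\}\le\epsilon+5\eta$, as Lemma \ref{lem:sep} requires.

\paragraph{2$^0$.} An update is made only when the corresponding error probability
is at least $\epsilon+3\eta$. By Lemma \ref{lem:pot}, the inequality
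\[
\Phi(\lambda,\pi)\ge(\epsilon+\eta)(\lambda+|\pi|)
\]
holds throughout. If $\rho$ is attainable, a procedure attaining it shows that
$\Phi(\lambda,\pi)\le\epsilon(\lambda+|\pi|+2)$. Then
$\eta(\lambda+|\pi|)\le2\epsilon<1$. A declaration in step 1 is therefore correct.

\paragraph{3$^0$.} Consider the returned $\bar\tau$, first with exact values of
$U_t^B$. For standard Gaussian $\xi$ we have $\bP\{\|\xi\|\ge R/2\}\le\eta$ and
$\bP\{h_j^T\xi\ge r/2\}\le\eta/m$. So the false alarm probability is at most
$\epsilon+7\eta$. Now let $\mu\in C_j$. Its miss probability is at most $\eta$ if
$\|\mu\|>R$, at most $\eta/m$ if $\mu\in D_j$, and at most
$p_{t(j)}(\mu)<\epsilon+7\eta$ otherwise. Thus
\begin{equation}\label{ideal}
\Risk(\bar\tau|\rho)\le\epsilon':=\epsilon+7\eta .
\end{equation}
Passing to the estimates of $U_t^B$ changes every probability by at most
$2d\delta/\eta^2=\eta$. \hfill$\Box$

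\subsubsection{Proof of Proposition \ref{prop:G}.ii}
Run the same algorithm, and suppose that it returns a procedure. The additional
continuation conditions in step 4 are convex. So, as in (\ref{logc}), the function
$\bar p(\mu)=\bP_\mu\{\bar\tau>t\}$ is log-concave for the exact version of
$\bar\tau$. Let $x\in X_k^{\chi\rho_{tk}}$ and $\mu=P_tAx$. Then
$\mu/\chi\in C_{(t,k)}$, and by (\ref{ideal}),
\[
\epsilon'\ge\bar p(\mu/\chi)\ge(1-\epsilon')^{1-1/\chi}\,\bar p(\mu)^{1/\chi}.
\]
Use the estimated version of $\bar\tau$, and switch it off at the outset with
probability $8\eta/(\epsilon+8\eta)$. The false alarm probability becomes at most
$\epsilon$, and the miss probability for $x$ is at most
\[
\epsilon'\Big(\frac{\epsilon'}{1-\epsilon'}\Big)^{\chi-1}+\eta+\frac{8\eta}\epsilon .
\]
As $\eta\to0$, this tends to $\epsilon(\epsilon/(1-\epsilon))^{\chi-1}<\epsilon$.
It remains to fix a small enough $\eta=\eta(\epsilon,\chi)$. \hfill$\Box$

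\subsubsection{Proof of Proposition \ref{prop:G}.iii}
\paragraph{1$^0$.} Consider the one-step problem of testing, via all of $y$, the
mean $0$ against the union of the sets $C_j\subset\bR^\nu$. If $\tau$ attains
$\rho$, the test $\{\tau\le d\}$ has risk at most $\epsilon$ in this problem. The
proof of (i) used only that the sets $C_j$ are convex and compact and that there
are at most $m$ of them. Apply it to the one-step problem with $\eta=\epsilon/800$.
In time polynomial in the data and $1/\epsilon$, we either learn that $\rho$ is
unattainable, or get a randomized test with risk at most $1.01\epsilon$. Let
$\phi(y)$ be its probability of rejection.

Put $\sigma=1/\chi$ and $Y=\sigma y+\sqrt{1-\sigma^2}\,\zeta$, where $\zeta$ is an
independent standard Gaussian vector. Let $M_t=\bE_t\bE_\zeta\phi(Y)$. At time $t$,
simulate an estimate $\hat M_t$ with mean absolute error at most
$\epsilon/(200d)$, and stop if $\hat M_t\ge1/2$. Call this procedure $\tau$.

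\paragraph{2$^0$.} Let $\xi$ be standard Gaussian,
$\xi'=\sigma\xi+\sqrt{1-\sigma^2}\,\zeta$, and $q=q(\epsilon)$. Borell's theorem
\cite{Borell} states that for $[0,1]$-valued $f,g$ with $\bE f(\xi')\le\epsilon$ and
$\bE g(\xi)\le\epsilon$, one has $\bE f(\xi')g(\xi)\le\bP\{\xi_1>q,\ \xi_1'>q\}$. By
symmetry and the choice of $\chi$, the right hand side equals
\[
2\bP\{\xi'_1>\xi_1>q\}\le2\epsilon\,\Erf\Big(q\sqrt{\tfrac{1-\sigma}{1+\sigma}}\Big)
=2\epsilon\,\Erf(1/\sqrt2)<0.48\epsilon .
\]
It follows that for $[0,1]$-valued $f,g$,
\begin{equation}\label{bor}
\bE f(\xi')\le1.01\epsilon,\quad
\bE f(\xi')g(\xi)\ge\tfrac12\bE g(\xi)-\tfrac{\epsilon}{200}
\quad\Longrightarrow\quad\bE g(\xi)\le\epsilon .
\end{equation}
Indeed, otherwise the product of $f/1.01$ and $\epsilon g/\bE g$ would have mean at
least $0.495\epsilon/1.01>0.48\epsilon$.

\paragraph{3$^0$.} For zero input, take $f=\phi$ and
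$g(\xi)=\bP\{\tau\le d\,|\,\xi\}$. Then
\[
\bE f(\xi')g(\xi)=\sum_{t\le d}\bE[M_t\one_{\tau=t}]
\ge\tfrac12\bE g-\tfrac{\epsilon}{200},
\]
and (\ref{bor}) bounds the false alarm probability by $\epsilon$.

Let $x\in X_k^{\chi\rho_{tk}}$. Up to time $t$ we may assume that $y=P_tAx+\xi$.
Then $Y=\mu+\xi'$ with $\mu=\sigma P_tAx\in C_{(t,k)}$, and $M_t$ is the conditional
mean of $\phi(Y)$ given $P_ty$. Take $f=1-\phi(\mu+\cdot)$ and
$g(\xi)=\bP\{\hat M_t<1/2\,|\,\xi\}$. Then
$\bE f(\xi')g(\xi)=\bE[(1-M_t)\one_{\hat M_t<1/2}]$, so the premise of (\ref{bor})
holds again. Hence $\bP\{\tau>t\}\le\bE g\le\epsilon$. \hfill$\Box$

\subsection{Proof of Proposition \ref{prop:SG}}
\paragraph{1$^0$.} Suppose that $\rho$ is attainable. Then $0\notin C_j$, so every
$H_j$ is nonempty. Let $\Opt=\inf\{\Psi(h):h_j\in H_j\ \forall j\}$. We claim that
\begin{equation}\label{opt}
\Opt\le\epsilon/(1-2\epsilon).
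\end{equation}
Note first that
\begin{equation}\label{block}
\{z\in E_{t(j)}:h^Tz\ge1\ \forall h\in H_j\}=\{c\mu:c\ge1,\ \mu\in C_j\}.
\end{equation}
Indeed, the set on the right is closed, convex and contained in the set on the
left. If $z\in E_{t(j)}$ lies outside it, then $h^Tz<\gamma$ for some
$h\in E_{t(j)}$, where $\gamma$ is the infimum of $h^T(\cdot)$ on that set.
Necessarily $\gamma\ge0$. If $\gamma>0$, the vector $h/\gamma\in H_j$ excludes $z$
from the left set. If $\gamma=0$, the same is done by $h_0+sh$ with $h_0\in H_j$
and large $s$.

\paragraph{2$^0$.} We have $\Psi(h)=\max_w\sum_j\bE[w_j(G)(h_j^TG-1)]$, where $w$
runs through the collections of functions $w_j\ge0$ with $\sum_jw_j\le1$. This set
is convex and weakly compact in $L_2$. By the minimax theorem, for some $w$,
\[
\Opt=\sum_j(b_j-p_j),\qquad p_j=\bE w_j(G),\quad z_j=P_{t(j)}\bE[w_j(G)G],\quad
b_j=\inf_{h\in H_j}h^Tz_j .
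\]
Keep only the indices with $b_j>p_j$. For these, (\ref{block}) gives
$z_j=c_j\mu_j$ with $\mu_j\in C_j$ and $c_j\ge b_j$. Let
$D=\sum_j(c_j-p_j)\ge\Opt$, the sum being over the kept indices. Define a random
index $J$ by
\[
\bP\{J=j\,|\,G\}=\frac{w_j(G)+c_j-p_j}{1+D},
\]
with $J=0$ receiving the remaining probability. Since $\bE G=0$, we get
\[
\bP\{J=j\}=\frac{c_j}{1+D},\qquad P_{t(j)}\bE[G\,|\,J=j]=\mu_j .
\]
By Jensen's inequality, $\xi=\bE[G\,|\,J]$ is an admissible noise. Take zero input
and this noise. Given $J=j$, the observation at time $t(j)$ is $\mu_j$. The same
observation is produced by a signal with zero noise, which is admissible too. So a
procedure attaining $\rho$ raises an alarm with conditional probability at least
$1-\epsilon$. Therefore
\[
\epsilon\ge(1-\epsilon)\bP\{J\ne0\}\ge(1-\epsilon)\frac D{1+D},
\]
and (\ref{opt}) follows.

\paragraph{3$^0$.} For attainable $\rho$ we now have $\Opt\le2\epsilon\le1/2$. Since
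$\Psi(h)\ge\|h_j\|/\sqrt{2\pi}-1$, the constraints $\|h_j\|\le4$ do not change the
infimum. Hence (\ref{prog}) is feasible, and the estimate in step 2 is at most
$8\epsilon/3$. All declarations are thus correct. The domain of (\ref{prog}) has
diameter at most $8\sqrt m$, and the stochastic subgradients have norm at most
$\|G\|$. So polynomially many steps, repeated $O(\ln(2/\beta))$ times, provide the
required accuracy with probability at least $1-\beta$.

\paragraph{4$^0$.} If a procedure is returned, then $\Psi(h)\le3\epsilon$. By the
comparison theorem and Markov's inequality, every admissible $\xi$ satisfies
\[
\bP\{\max_jh_j^T\xi\ge4\varkappa\}\le\Psi(h)/3\le\epsilon,
\]
and so does $-\xi$. This bounds the false alarm probability.

Let $\chi=8\varkappa$, $j=(t,k)$ and $v\in N$. Let $x=v'+\chi\rho_{tk}u\in X$ with
$v'\in V_k$ and $u\in W_k$. The convex set $V_k$ contains $0,v',-v$, the convex set
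$X$ contains $0,x,-v$, and $\chi\ge2$. Hence $(x-v)/\chi\in X_k^{\rho_{tk}}$, so
that $h_j^TA(x-v)\ge8\varkappa$. A miss therefore requires
$-h_j^T\xi>4\varkappa$, which has probability at most $\epsilon$. \hfill$\Box$

\subsection{Proof of Proposition \ref{prop:hard}}
\paragraph{1$^0$.} A \emph{constraint system} has $n$ variables with values in an
alphabet $\Sigma$, and a list of constraints on pairs of variables. Its
\emph{value} is the largest fraction of constraints satisfied by one assignment.
The PCP theorem \cite{ALMSS} and the parallel repetition theorem \cite{Raz} provide
an absolute constant $c_0$ with the following property. For every $s\in(0,1/2]$, it
is NP-hard to distinguish value $1$ from value at most $s$ for systems with
$|\Sigma|\le s^{-c_0}$.

Given a system, take positive integers $\ell$, $\Lambda$ and $M>64$ with
\begin{equation}\label{cond}
(\Lambda^2s)^\ell\le M^{-2}.
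\end{equation}
Draw $M$ independent $\ell$-tuples of independent uniformly random constraints. A
\emph{shape} $k$ consists of the number of a tuple and an assignment to the
variables of this tuple which satisfies its $\ell$ constraints. Thus
$K\le M|\Sigma|^{2\ell}$. Let $T_k\subset\{1,\dots,n\}\times\Sigma$ be the graph of
the assignment. Call $T\subset\{1,\dots,n\}\times\Sigma$ a \emph{list} if it
contains at most $\Lambda$ values for every variable, and put
$I(T)=\{k:T_k\subset T\}$.

If the value is $1$, the graph $T^*$ of a satisfying assignment has $|I(T^*)|=M$.

Suppose that the value is at most $s$, and fix a list $T$. Choosing values from $T$
at random shows that at most a fraction $\Lambda^2s$ of the constraints can,
individually, be satisfied by values from $T$. By (\ref{cond}), a tuple contributes
to $I(T)$ with probability at most $M^{-2}$. So at least $b$ tuples contribute with
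probability at most $M^{-b}$. Each tuple contributes at most $\Lambda^{2\ell}$
shapes, and there are at most $2^{n|\Sigma|}$ lists. Hence, with probability at
least $31/32$, every list satisfies
\begin{equation}\label{Q}
|I(T)|\le Q:=\Lambda^{2\ell}\left\lceil\frac{n|\Sigma|+5}{\log_2M}\right\rceil .
\end{equation}

\paragraph{2$^0$.} Let $\rho_+=\lfloor\sqrt{\ln M}\rfloor$, and let $D$ be the least
positive integer with $2n|\Sigma|\e^{-D^2/2}\le\epsilon/2$. Put
\[
\Pi=\Big\{u\in\bR^{n\times\Sigma}:\ u\ge0,\ \sum_au_{va}\le1\ \forall v\Big\}.
\]
In classes (a) and (b) the input is $x=(u,z)\in\bR^{n\times\Sigma}\times\bR^K$, and
in class (c) it is $x=z\in\bR^K$. The instances are as follows.
\begin{itemize}
\item[(a)] $N=\{(u,0):\|u\|_\infty\le2D\rho_+\}$. The set $W_k$ is given by
$z_k\ge1$ and by $u_{va}\ge2D$, $u_{va'}\le-2D$ for all $(v,a)\in T_k$ and
$a'\ne a$.
\item[(b)] $N=V_k=D\Lambda\Pi\times\{0\}$, and
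$W_k=\{c\,(D\Lambda\rho_+^{-1}\one_{T_k},e_k):c\ge1\}$.
\item[(c)] $W_k=\{ce_k:c\ge1\}$. The set $\U$ consists of the matrices
$\mathrm{Diag}(\theta)$, $\theta\in[1/\Lambda,1]^K$, such that for some $u\in\Pi$
one has $\theta_k\le1/\Lambda+u_{va}$ for all $k$ and all $(v,a)\in T_k$.
\end{itemize}
In all cases $X=\{x:\|x\|_\infty\le2D\Lambda\rho_+\}$. We identify a real with the
constant array.

\paragraph{3$^0$.} \textsl{If the value is $1$, then $\rho_+$ is unattainable.} In
(a) take $u=2D\rho_+(2\cdot\one_{T^*}-\one)$, and in (b) take
$u=D\Lambda\one_{T^*}$. Then $(u,0)\in N$, and $(u,\rho_+e_k)\in X_k^{\rho_+}$ for
all $k\in I(T^*)$. In (c) take $\theta_k=1$ on $I(T^*)$ and $\theta_k=1/\Lambda$
elsewhere; this is allowed by $u=\one_{T^*}$. In every case, under Gaussian noise
the $M$ coordinates $z_k$, $k\in I(T^*)$, form the testing problem of Lemma
\ref{lem:lb}. The other coordinates are independent of them and have the same law
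under all these inputs. Attainability would give $\rho_+\ge\sqrt{2\ln(M/8)}$, which
is false for $M>64$.

\paragraph{4$^0$.} \textsl{Let {\rm(\ref{Q})} hold, and let $\rho\ge1$ satisfy
$Q\e^{-\rho^2/8}\le\epsilon/2$. In {\rm(b)} assume also $\Lambda\rho\ge3\rho_+$, and
in {\rm(c)} assume also $K\e^{-\Lambda\rho^2/16}\le\epsilon/2$. Then $\rho$ is
attainable, even for sub-Gaussian noise.}

Let $\tilde u,\tilde z$ be the observed blocks. In (a), call $k$ a \emph{candidate}
if $\tilde u_{va}>D$ and $\tilde u_{va'}<-D$ for all $(v,a)\in T_k$, $a'\ne a$. In
(b), call $k$ a candidate if $\tilde u>2D$ on $T_k$. In (c), all $k$ are
candidates. Raise an alarm if $\tilde z_k>\rho/2$ for some candidate $k$.

In (a) and (b), with probability at least $1-\epsilon/2$ we have
$\|\tilde u-u\|_\infty<D$. On this event, the shape of a signal of magnitude
$\ge\rho$ is a candidate. On the same event, for a nuisance $(u,0)$ all candidates
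belong to $I(T)$, where
\[
T=\{(v,a):u_{va}>0>u_{va'}\ \forall a'\ne a\}\ \text{ in (a)},\qquad
T=\{(v,a):u_{va}>D\}\ \text{ in (b)}.
\]
These are nonrandom lists. So both error probabilities are at most
$\epsilon/2+Q\e^{-\rho^2/8}$.

In (c), the indices $k$ with $\theta_k>2/\Lambda$ belong to $I(T)$ for the list
$T=\{(v,a):u_{va}>1/\Lambda\}$. So both error probabilities are at most
$Q\e^{-\rho^2/8}+K\e^{-\Lambda\rho^2/16}$. The claim follows.

\paragraph{5$^0$.} Suppose that $\rho$ satisfies the numerical conditions of
4$^0$ and that $\chi\rho\le\rho_+$. Run a $\chi$-optimal design on $\rho$ with
$\beta=1/10$. With probability at least $2/3$, it declares $\rho$ unattainable if
the value is $1$, and returns a procedure if the value is at most $s$. (If $K<M$,
the value is not $1$, and no run is needed.) It remains to choose the parameters;
we may assume that $n$ is large.

For (i), assume w.l.o.g.\ that $\chi$ is an integer, and put $\gamma=1/(64\chi^2)$.
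Take an integer $\Lambda\ge(1+8c_0)/\gamma$, so that also $\Lambda\ge3\chi$. Then
take $s=16^{-i}$, $i$ an integer, with $\Lambda^2\le s^{-\gamma/4}$. Let
$M=s^{-\ell/4}$, where $\ell$ is the least integer with $M^\gamma\ge n|\Sigma|+5$.
Then (\ref{cond}) holds, $Q\le M^{2\gamma}$, and $K\le M^{1+8c_0}$ is polynomial in
$n$. For $\rho=\rho_+/\chi$ and large $n$ we have $\rho^2\ge32\gamma\ln M$, whence
\[
Q\e^{-\rho^2/8}\le M^{-2\gamma},\qquad K\e^{-\Lambda\rho^2/16}\le M^{-1}.
\]
All conditions are met for large $n$, and an NP-hard problem is solved in
randomized polynomial time.

For (ii), convert a 3-CNF formula into a constraint system in the usual way. Each
clause becomes a variable ranging over its satisfying assignments, and is required
to agree with each of its Boolean variables. This changes $n$ by a constant factor
and leaves a constant $s<1$ and a constant alphabet. Fix $\delta>0$, and take
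$\Lambda=1$, $\ell=\lceil\delta n\rceil$ and $M=\lfloor s^{-\ell/2}\rfloor$. Then
(\ref{cond}) holds, and $Q$ is bounded as $n\to\infty$. So some constant
$\rho=\rho(\delta)$ meets the conditions of 4$^0$ for class (a). Since
$M\le K\le M^{O(1)}$ and $\chi(K)=o(\sqrt{\ln K})$, we have $\chi(K)\rho\le\rho_+$
for large $n$. The total time is $2^{O(\delta n)}$, and $\delta$ is arbitrary. This
contradicts the hypothesis. \hfill$\Box$

\begin{thebibliography}{99}\small
\bibitem{APV} P.~Abdalla, G.~Paouris, R.~Vershynin. On the geometry of Gaussian
mean shift detection. arXiv:2611.14264, 2026.
\bibitem{ABMQST} A.~Aradillas Fern\'andez, J.~Blanchet, J.~L.~Montiel Olea, C.~Qiu,
J.~Stoye, L.~Tan. Approximate least-favorable distributions and nearly optimal
tests via stochastic mirror descent. arXiv:2511.16925, 2025.
\bibitem{ALMSS} S.~Arora, C.~Lund, R.~Motwani, M.~Sudan, M.~Szegedy. Proof
verification and the hardness of approximation problems. \emph{J. ACM} 45, 1998.
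\bibitem{BS} P.~Berman, G.~Schnitger. On the complexity of approximating the
independent set problem. \emph{Inform. and Comput.} 96, 1992.
\bibitem{Birnbaum} A.~Birnbaum. Characterizations of complete classes of tests of
some multiparametric hypotheses, with applications to likelihood ratio tests.
\emph{Ann. Math. Statist.} 26, 1955.
\bibitem{Borell} C.~Borell. Geometric bounds on the Ornstein--Uhlenbeck velocity
process. \emph{Z. Wahrsch. Verw. Gebiete} 70, 1985.
\bibitem{CGJNX} Y.~Cao, V.~Guigues, A.~Juditsky, A.~Nemirovski, Y.~Xie. Change
detection via affine and quadratic detectors. \emph{Electron. J. Stat.} 12, 2018.
arXiv:1608.00524.
\bibitem{ChenGlasserman} N.~Chen, P.~Glasserman. Additive and multiplicative duals
for American option pricing. \emph{Finance Stoch.} 11, 2007.
\bibitem{ChenGoldberg} Y.~Chen, D.~A.~Goldberg. Polynomial time algorithm for
optimal stopping with fixed accuracy. arXiv:1807.02227.
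\bibitem{Dinur} I.~Dinur. Mildly exponential reduction from gap 3SAT to
polynomial-gap label-cover. ECCC TR16-128, 2016.
\bibitem{EMW} G.~Elliott, U.~K.~M\"uller, M.~W.~Watson. Nearly optimal tests when a
nuisance parameter is present under the null hypothesis. \emph{Econometrica} 83,
2015.
\bibitem{FGLSS} U.~Feige, S.~Goldwasser, L.~Lov\'asz, S.~Safra, M.~Szegedy.
Interactive proofs and the hardness of approximating cliques. \emph{J. ACM} 43,
1996.
\bibitem{GJN} A.~Goldenshluger, A.~Juditsky, A.~Nemirovski. Hypothesis testing by
convex optimization. \emph{Electron. J. Stat.} 9, 2015.
\bibitem{GuJN} V.~Guigues, A.~Juditsky, A.~Nemirovski. Hypothesis testing via
Euclidean separation. arXiv:1705.07196.
\bibitem{Hannan} J.~Hannan. Approximation to Bayes risk in repeated play.
\emph{Contributions to the Theory of Games III}, 1957.
\bibitem{IS} Yu.~Ingster, I.~Suslina. \emph{Nonparametric Goodness-of-Fit Testing
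under Gaussian Models}. Springer, 2003.
\bibitem{JN16} A.~Juditsky, A.~Nemirovski. Hypothesis testing via affine detectors.
\emph{Electron. J. Stat.} 10, 2016.
\bibitem{JNunions} A.~Juditsky, A.~Nemirovski. Near-optimal recovery of linear and
$N$-convex functions on unions of convex sets. arXiv:1804.00355.
\bibitem{Liu} J.~Liu. Simple and sharp generalization bounds via lifting.
arXiv:2508.18682, 2025.
\bibitem{MR} P.~Manurangsi, P.~Raghavendra. A birthday repetition theorem and
complexity of approximating dense CSPs. \emph{ICALP}, 2017.
\bibitem{NJLS} A.~Nemirovski, A.~Juditsky, G.~Lan, A.~Shapiro. Robust stochastic
approximation approach to stochastic programming. \emph{SIAM J. Optim.} 19, 2009.
\bibitem{Prekopa} A.~Pr\'ekopa. On logarithmic concave measures and functions.
\emph{Acta Sci. Math. (Szeged)} 34, 1973.
\bibitem{Raz} R.~Raz. A parallel repetition theorem. \emph{SIAM J. Comput.} 27,
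1998.
\bibitem{ST} A.~Song, M.~Talagrand. A very short proof of the subgaussian
convex-order comparison theorem. arXiv:2610.07876, 2026.
\bibitem{Tajer} A.~Tajer. Pollak's minimax quickest change detection:
non-asymptotic optimality. arXiv:2608.29491, 2026.
\bibitem{Talagrand} M.~Talagrand. Regularity of Gaussian processes.
\emph{Acta Math.} 159, 1987.
\bibitem{vH} R.~van Handel. On the subgaussian comparison theorem.
arXiv:2512.18588, 2025.
\bibitem{Zuckerman} D.~Zuckerman. On unapproximable versions of NP-complete
problems. \emph{SIAM J. Comput.} 25, 1996.
\end{thebibliography}

\end{document}
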